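\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\let\leq\leqslant
\let\geq\geqslant

\newcommand{\bZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathsf L}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\jet}{\operatorname{jet}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A short proof of Noetherianity of tensor modules]
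{A short proof of Noetherianity of tensor modules over subalgebras of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feigin, Kanel-Belov and Khoroshkin that a tensor product of $r$ modules of tensor fields in $n$ variables is Noetherian over every Lie algebra of polynomial vector fields of finite codimension. The main step uses Hermite interpolation to isolate the top mixed derivative of the elements of a submodule. The proof also lowers the PBW degree needed to generate a submodule from $2nr$ to $nr$, which is optimal for $n=1$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

This note concerns the finiteness theorem behind Gelfand's 1970 conjecture on the cohomology of Lie algebras of formal vector fields~\cite{Gelfand}. Let $\Bbbk$ be a field of characteristic zero, and let $\cW_n$ be the Lie algebra of polynomial vector fields in $n$ variables. A finite-dimensional rational $\GL_n$-module $V$ determines a $\cW_n$-module $\cT_V$ of polynomial tensor fields. We write $U_p(\fg)$ for the span of the products of at most $p$ elements of $\fg$ in the enveloping algebra $U(\fg)$. Our goal is the following statement.

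\begin{theoremA}[Theorem~\ref{thm::main}]\label{thmA}
Let $\fg\subset\cW_n$ be a Lie subalgebra of finite codimension. Every $\fg$-submodule $M$ of $\cT_{V_1}\otimes\dots\otimes\cT_{V_r}$ has a finite subset $S$ such that
$$M=U_{nr}(\fg)\cdot S.$$
Consequently these tensor products, and all subquotients of their finite direct sums, are Noetherian $\fg$-modules.
\end{theoremA}

With $2nr$ in place of $nr$, this is the main theorem of Feigin, Kanel-Belov and Khoroshkin~\cite[Theorem~3.6 and Corollary~3.13]{FKK}. It is not a formal consequence of finite generation, because $U(\cW_n)$ is not Noetherian~\cite{SW}. Petukhov and Sierra~\cite{PS20} had earlier treated the symmetric square of the positive Witt algebra. Sam, Snowden and Tosteson~\cite{SST} proved Noetherianity for tensor powers of the module of functions, using representations of categories of finite sets. The proof in~\cite{FKK} is the only one we know of for the general statement.

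We keep the outer structure of that proof. On the line, one inducts on the number of factors by restricting to hyperplanes, and compares a submodule with a module over the ring of symmetric polynomials. We also take three devices from~\cite{FKK}: separating variables by a power of the discriminant, replacing weight $1$ by weight $0$ through the de Rham differential, and inverting a diagonal operator by a polynomial in it. Everything borrowed is proved again below. The simplification comes from three changes.

\begin{enumerate}[label=(\arabic*)]
\item \emph{One operator serves all weights.} In~\cite{FKK} the variables are divided into good and bad ones, and each kind has its own construction, with paired or single auxiliary variables. We use $\partial_1\cdots\partial_r$ whenever no weight equals $1$. It is extracted by a vector field that agrees to second order with the Euler field at each of $r$ points (Proposition~\ref{prp::top}). This step also gives the better bound.
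\item \emph{No analysis of supports is needed.} The study of invariant ideals and the comparison of generic ranks in~\cite[Lemmas~2.14 and~2.16]{FKK} are replaced by Lemma~\ref{lem::deep}, which does not involve the Lie algebra at all.
\item \emph{The general case is a restriction of the one-dimensional case.} We use the diagonal copy of $\cW_1$ in $\cW_n$, and on the line we allow the vector fields to vanish along an arbitrary divisor. Thus we need neither a second pass through the proof for $n$ commuting Lie algebras nor a passage to leading terms, compare~\cite[Lemma~3.5 and \S3.3]{FKK}.
\end{enumerate}

Vector fields with prescribed jets at the points $z_1,\dots,z_r$ are also used by Chen, Su, Wu and Xiao~\cite[Lemma~3.2]{CSWX}, to bound the coinvariants of the whole tensor product; the weight $1$ is exceptional there too. The results of~\cite{FKK} on the punctured line and the Virasoro algebra are not considered here.

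\subsection{Structure of the paper}
Section~\ref{sec::notation} fixes notation and describes the quotients used in the induction. Section~\ref{sec::line} contains the core argument, for densities on the line. Theorem~\ref{thmA} is deduced in Section~\ref{sec::general}, and Section~\ref{sec::applications} records the consequences for homology and Hilbert series. The only outside facts used for Theorem~\ref{thmA} are Hilbert's basis theorem, unique factorization, the Chinese remainder theorem and the fundamental theorem on symmetric polynomials.

\section{Tensor modules and their quotients}\label{sec::notation}

\subsection{General setting}
A vector field $\xi=\sum_qf_q\,\partial/\partial x_q$ acts on the module of tensor fields $\cT_V=\Bbbk[x_1,\dots,x_n]\otimes V$ by
\begin{equation}\label{eq::tensor}
\xi\cdot(g\otimes v)=\xi(g)\otimes v+\sum_{p,q}\frac{\partial f_q}{\partial x_p}\,g\otimes E_{pq}v,
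\end{equation}
where the $E_{pq}\in\mathfrak{gl}_n$ are the matrix units. The only property of $V$ we need is that it has a finite basis of common eigenvectors of the $E_{qq}$.

\begin{definition}[{\cite{FKK}}]
A $\fg$-module has \emph{property $\cP_p$} if each of its submodules equals $U_p(\fg)\cdot S:=\sum_{s\in S}U_p(\fg)s$ for some finite set $S$.
\end{definition}

Such a module is Noetherian and also has $\cP_{p+1}$.

\begin{lemma}\label{lem::closure}
Property $\cP_p$ passes to submodules, quotients and extensions. If a $\fg$-module has $\cP_p$ after restriction along a homomorphism $\fa\to\fg$, then it has $\cP_p$ over $\fg$.
\end{lemma}
\begin{proof}
Submodules and quotients are immediate. Suppose that $X'$ and $X/X'$ have $\cP_p$. For a submodule $M\subset X$, take the union of a finite set for $M\cap X'$ and a lift to $M$ of a finite set for $M/(M\cap X')$. For the last claim, a $\fg$-submodule $M$ is an $\fa$-submodule, so $M=U_p(\fa)\cdot S\subset U_p(\fg)\cdot S\subset M$.
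\end{proof}

\subsection{Densities on the line}
Fix a nonzero polynomial $w\in z\Bbbk[z]$, and consider the Lie algebra
$$\fa=\fa_w:=w^2\,\Bbbk[z]\,\partial\subset\cW_1,\qquad\partial=d/dz.$$
For $w=z$ it is the positive Witt algebra $\sL_1$. Given $\lambda,\mu\in\Bbbk$, let $\cT_{\lambda,\mu}$ be the space $z^\mu\Bbbk[z]$ on which $u\partial\in\fa$ acts by
\begin{equation}\label{eq::ell}
\ell_u:=u\partial+\lambda u'=(1-\lambda)\,u\circ\partial+\lambda\,\partial\circ u.
\end{equation}
Here $z^\mu$ is a formal symbol with $\partial z^\mu=\mu z^{\mu-1}$, and $\lambda$ is called the \emph{weight}. An \emph{$r$-fold product} is an $\fa$-module of the form
$$\cT=\cT_{\lambda_1,\mu_1}\otimes\dots\otimes\cT_{\lambda_r,\mu_r}=z_1^{\mu_1}\cdots z_r^{\mu_r}A,\qquad A:=\Bbbk[z_1,\dots,z_r].$$
The field $u\partial$ acts on it by
$$L_u=\sum_{i=1}^r\ell^{(i)}_u,\qquad\ell^{(i)}_u=u(z_i)\partial_i+\lambda_iu'(z_i),\qquad\partial_i=\partial/\partial z_i.$$

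Let $R\subset A$ be the ring of symmetric polynomials. It is Noetherian, and $A$ is a finitely generated $R$-module because each $z_i$ is integral over $R$. Hence $\cT$ is a Noetherian $R$-module. Put
$$h:=\Bigl(\prod_iw(z_i)\prod_{i<j}(z_i-z_j)\Bigr)^{2r}\in R.$$
For $I\subset[r]:=\{1,\dots,r\}$ write $\partial_I:=\prod_{i\in I}\partial_i$. Since $z_1\cdots z_r$ divides $h$, we have $\partial_I\cT\subset h^{-1}\cT$. All differential operators below are regarded as acting on $\cT[h^{-1}]$.

\subsection{Restriction to hyperplanes}
The next lemma is a variant of~\cite[Lemma~1.16]{FKK}.

\begin{lemma}\label{lem::strata}
Let $\cT$ be an $r$-fold product and $c\geq0$. Then $h^c\cT$ is an $\fa$-submodule. If all $(r-1)$-fold products have $\cP_p$, then so does $\cT/h^c\cT$.
\end{lemma}
\begin{proof}
Let $\varphi$ be one of the polynomials $w(z_i)$ or $z_i-z_j$, $i<j$. For $u\partial\in\fa$, $g\in\cT$ and $k\geq0$ we have $L_u(\varphi^kg)=\varphi^k(L_u+k\gamma)g$, where $\gamma$ is the polynomial
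$$\frac{u(z_i)w'(z_i)}{w(z_i)}\qquad\text{or}\qquad\frac{u(z_i)-u(z_j)}{z_i-z_j},$$
respectively. So $\varphi^k\cT$ is a submodule, and the layer $\varphi^k\cT/\varphi^{k+1}\cT$ is the space $\cT/\varphi\cT$ with the action $L_u+k\gamma$.

If $\varphi=w(z_i)$, then $\gamma$ and $\ell^{(i)}_u$ act on $\cT/\varphi\cT$ by zero, because $w$ divides $u/w$, $u/z$ and $u'$. The layer is then a direct sum of $\deg w$ copies of the product of the other $r-1$ factors. If $\varphi=z_i-z_j$, substitute $z_j=z_i$, which turns $\gamma$ into $u'(z_i)$. By the chain rule, the layer is the $(r-1)$-fold product in which the factors $i$ and $j$ are replaced by $\cT_{\lambda_i+\lambda_j+k,\,\mu_i+\mu_j}$.

No two of the polynomials $\varphi$ have a common factor, so $h^c\cT=\bigcap_\varphi\varphi^{2rc}\cT$. Thus $h^c\cT$ is a submodule, and $\cT/h^c\cT$ embeds in $\bigoplus_\varphi\cT/\varphi^{2rc}\cT$. Now apply Lemma~\ref{lem::closure}.
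\end{proof}

\section{Noetherianity of products of densities}\label{sec::line}

\subsection{Statement and plan of the proof}

\begin{theorem}\label{thm::line}
Every $r$-fold product has property $\cP_r$ over $\fa_w$.
\end{theorem}

Let $M$ be a submodule of an $r$-fold product $\cT$ with $r\geq1$, and suppose for the moment that no weight equals $1$. There are three steps.
\begin{enumerate}[label=(\arabic*)]
\item For some $N$, the $R$-module $Q$ generated by $h^N\partial_{[r]}M$ lies in $U_r(\fa)\cdot S$ for a finite set $S\subset M$ (\S\ref{sec::top}).
\item For large $c$, the module $Q$ contains $M\cap h^c\cT$ (\S\ref{sec::deep}).
\item Induction on $r$ takes care of $M/(M\cap h^c\cT)$ and of the weight $1$ (\S\ref{sec::proof}).
\end{enumerate}

\subsection{Extracting the top mixed derivative}\label{sec::top}
For $I\subset[r]$ put
$$\kappa_I:=\prod_{i\in I}(1-\lambda_i)\prod_{i\notin I}\lambda_i.$$
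We begin with the separation of variables from~\cite[Lemma~2.4]{FKK}, in its simplest case.

\begin{lemma}\label{lem::separate}
For every $F\in hR$, some element of $U_r(\fa)$ acts on $\cT$ by
$$B_F:=\sum_{I\subset[r]}\kappa_I\;\partial_{[r]\setminus I}\circ F\circ\partial_I.$$
\end{lemma}
\begin{proof}
For a map $\iota\colon[r]\to[r]$, define a linear map $O_\iota$ from $A$ to differential operators by
$$O_\iota\bigl(u_1(z_1)\cdots u_r(z_r)\bigr):=\ell^{(\iota(1))}_{u_1}\cdots\ell^{(\iota(r))}_{u_r}.$$
The sum of the right-hand sides over all $\iota$ is $L_{u_1}\cdots L_{u_r}$. Since $\prod_iw(z_i)^2$ divides $F$, the operator $\sum_\iota O_\iota(F)$ is the action of an element of $U_r(\fa)$.

By the Leibniz rule, each coefficient of $O_\iota(F)$ is a linear combination of the polynomials $(\partial^\alpha F)(z_{\iota(1)},\dots,z_{\iota(r)})$ with $|\alpha|\leq r$. If $\iota(a)=\iota(b)$ for some $a\neq b$, all of these vanish, because $(z_a-z_b)^{r+1}$ divides $F$. If $\iota$ is a permutation, the $r$ factors act in different variables. Expanding each by the last expression in~\eqref{eq::ell} and using the symmetry of $F$ gives $O_\iota(F)=B_F$. Hence $\sum_\iota O_\iota(F)=r!\,B_F$.
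\end{proof}

The summand of $B_F$ with $I=[r]$ is $R$-linear in $F$. The main point of the proof is that this summand can be isolated.

\begin{proposition}\label{prp::top}
Suppose that $\lambda_i\neq1$ for all $i$, and let $M\subset\cT$ be an $\fa$-submodule. There exist $N\geq0$ and a finite set $S\subset M$ such that
$$h^Nf\,\partial_{[r]}m\in U_r(\fa)\cdot S\qquad\text{for all }f\in R,\ m\in M.$$
\end{proposition}
\begin{proof}
For $m\in M$ consider the vector $\jet(m):=(\partial_Im)_{I\subset[r]}$ in the Noetherian $R$-module $(h^{-1}\cT)^{\oplus2^r}$. Let $J$ be the $R$-submodule generated by these vectors, and choose a finite set $S\subset M$ such that $\jet(S)$ generates $J$. The $\Bbbk$-linear map
$$\pi\bigl((g_I)_I\bigr):=\sum_I\kappa_I\,\partial_{[r]\setminus I}\,g_I$$
satisfies $\pi(F\jet(s))=B_Fs$. So Lemma~\ref{lem::separate} gives
\begin{equation}\label{eq::pi}
\pi(hJ)\subset U_r(\fa)\cdot S.
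\end{equation}

Let $D$ be the $R$-linear operator that multiplies the $I$-th component of a vector by $|I|$. We claim that $h^eD(J)\subset J$ for some $e\geq0$.

In the ring $A[h^{-1}][y]$ the elements $w(y)^2,(y-z_1)^3,\dots,(y-z_r)^3$ generate pairwise comaximal ideals, since $w(z_i)$ and $z_i-z_j$ are units. By the Chinese remainder theorem, some multiple of $w(y)^2$ is congruent to $y-z_i$ modulo $(y-z_i)^3$ for every $i$. Averaging over the permutations of $z_1,\dots,z_r$ preserves these conditions. After clearing denominators we obtain a polynomial $P(y)=\sum_kf_k\,u_k(y)$, with $f_k\in R$ and $u_k\partial\in\fa$, such that
\begin{equation}\label{eq::Hermite}
P(z_i)=0,\qquad P'(z_i)=h^e,\qquad P''(z_i)=0\qquad(1\leq i\leq r),
\end{equation}
where primes denote derivatives in $y$. Next, the one-variable identity $\partial\circ\ell_u=(\ell_u+u')\circ\partial+\lambda u''$ gives
$$\partial_IL_u=\Bigl(L_u+\sum_{i\in I}u'(z_i)\Bigr)\partial_I+\sum_{i\in I}\lambda_iu''(z_i)\,\partial_{I\setminus\{i\}}.$$
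Set $u=u_k$, multiply on the left by $f_k$, and sum over $k$. By~\eqref{eq::Hermite}, only the terms containing $u'$ survive, and we get
$$\sum_kf_k\jet(L_{u_k}m)=h^e(\lambda_1+\dots+\lambda_r+D)\jet(m).$$
The left-hand side lies in $J$ because $M$ is a submodule. This proves the claim.

The projection onto the component $I=[r]$ is $\Pi=D(D-1)\cdots(D-r+1)/r!$. By the claim, $h^{er}\Pi(J)\subset J$. Therefore~\eqref{eq::pi} shows that $U_r(\fa)\cdot S$ contains
$$\pi\bigl(h^{er+1}f\,\Pi\jet(m)\bigr)=\kappa_{[r]}\,h^{er+1}f\,\partial_{[r]}m.$$
Since $\kappa_{[r]}=\prod_i(1-\lambda_i)\neq0$, we can take $N=er+1$.
\end{proof}

\subsection{Removing the derivative}\label{sec::deep}

\begin{lemma}\label{lem::deep}
Let $M\subset\cT$ be a vector subspace, let $N\geq0$, and let $Q$ be the $R$-module generated by $h^N\partial_{[r]}M$. If $Q\subset M$, then $M\cap h^c\cT\subset Q$ for all large $c$.
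\end{lemma}
\begin{proof}
Put $\Theta:=z_1\cdots z_r\,\partial_{[r]}$, so that $\Theta M\subset Q[h^{-1}]$. We first check that $\Theta$ preserves $Q[h^{-1}]$. Let $g\in Q[h^{-1}]$. For all large $k$ we have $h^kg\in Q\subset M$, and hence $h^{-k}\Theta(h^kg)\in Q[h^{-1}]$. By the Leibniz rule, $h^{-k}\Theta(h^kg)$ is a polynomial in $k$ with coefficients in $\cT[h^{-1}]$. So its value $\Theta g$ at $k=0$ also lies in $Q[h^{-1}]$.

The monomial $\prod_iz_i^{a_i+\mu_i}$ is an eigenvector of $\Theta$ with eigenvalue $\prod_i(a_i+\mu_i)$. In an element of $h^c\cT$ only monomials with all $a_i\geq c$ occur, and for large $c$ their eigenvalues are nonzero. For large $c$ we also have $h^c(\cT\cap Q[h^{-1}])\subset Q$, because the $R$-module $\cT\cap Q[h^{-1}]$ is finitely generated.

Fix such a $c$ and let $m\in M\cap h^c\cT$. Then $\prod_\chi(1-\Theta/\chi)\,m=0$, where $\chi$ runs over the eigenvalues of the monomials of $m$. So $m$ is a linear combination of $\Theta m,\Theta^2m,\dots$, all of which lie in $Q[h^{-1}]$. Thus $h^{-c}m\in\cT\cap Q[h^{-1}]$, and $m\in Q$.
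\end{proof}

\subsection{Proof of Theorem~\ref{thm::line}}\label{sec::proof}
We use induction on $r$ and, for fixed $r$, on the number of weights equal to $1$. For $r=0$ we have $\cT=\Bbbk$, and the statement is clear.

Suppose that no weight equals $1$, and let $M\subset\cT$ be a submodule. Take $N$ and $S$ from Proposition~\ref{prp::top}. The module $Q$ of Lemma~\ref{lem::deep} then satisfies $Q\subset U_r(\fa)\cdot S\subset M$, so that
$$M\cap h^c\cT\subset U_r(\fa)\cdot S$$
for some $c$. By Lemma~\ref{lem::strata} and induction, the image of $M$ in $\cT/h^c\cT$ equals that of $U_{r-1}(\fa)\cdot S'$ for a finite set $S'\subset M$. Hence $M=U_r(\fa)\cdot(S\cup S')$.

Now suppose that $\cT$ has a factor $\cT_{1,\mu}$. On this factor $\ell_u=\partial\circ u$. It follows that $\partial\colon\cT_{0,\mu+1}\to\cT_{1,\mu}$ is a homomorphism and that $\fa$ acts trivially on its cokernel. The cokernel has dimension at most one, since only the monomial $z^{-1}$ can be missed. So $\cT$ receives a homomorphism from an $r$-fold product with fewer weights equal to $1$, whose cokernel is zero or an $(r-1)$-fold product. By induction and Lemma~\ref{lem::closure}, $\cT$ has $\cP_r$.\qed

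\section{Noetherianity for subalgebras of $\cW_n$}\label{sec::general}

\subsection{Subalgebras of finite codimension on the line}
The following fact is known from the work of Petukhov and Sierra~\cite{PS23}. We include a proof, based on a standard bracket identity.

\begin{lemma}\label{lem::codim}
Every Lie subalgebra $\fh\subset\cW_1$ of finite codimension contains some $\fa_w$.
\end{lemma}
\begin{proof}
The kernel $\fh'$ of the action of $\fh$ on the finite-dimensional space $\cW_1/\fh$ has finite codimension in $\cW_1$. So there is a polynomial $u\neq0$ with $u\partial\in\fh'$ and $zu\partial\in\fh'$. For every $f\in\Bbbk[z]$ we get
$$2uf\partial=[u\partial,zf\partial]-[zu\partial,f\partial]\in\fh.$$
Take $w=zu$.
\end{proof}

\subsection{The diagonal embedding}
Case (a) below, together with Lemma~\ref{lem::closure}, gives Theorem~\ref{thmA}. Case (b) covers the subalgebras $\sL_1^{\oplus n}$ for which~\cite[Theorem~3.6]{FKK} is stated.

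\begin{theorem}\label{thm::main}
Let $\fg\subset\cW_n$ be a Lie subalgebra satisfying one of the conditions:
\begin{enumerate}[label=(\alph*)]
\item $\fg$ has finite codimension;
\item for some $d\geq1$, $\fg$ contains $\sum_qx_q^{dk+1}\,\partial/\partial x_q$ for all $k\geq1$.
\end{enumerate}
Then $\cT_{V_1}\otimes\dots\otimes\cT_{V_r}$ has property $\cP_{nr}$ over $\fg$.
\end{theorem}
\begin{proof}
Consider the homomorphism
$$\delta\colon\cW_1\to\cW_n,\qquad u\partial\mapsto\sum_qu(x_q)\frac{\partial}{\partial x_q}.$$
Let $v\in V$ be a weight vector, $E_{qq}v=\alpha_qv$. By~\eqref{eq::tensor}, the field $\delta(u\partial)$ preserves $\Bbbk[x_1,\dots,x_n]\otimes v$ and acts on it by $\sum_q\bigl(u(x_q)\,\partial/\partial x_q+\alpha_qu'(x_q)\bigr)$. This is the module $\cT_{\alpha_1,0}\otimes\dots\otimes\cT_{\alpha_n,0}$; note that for $\mu=0$ formula~\eqref{eq::ell} defines an action of all of $\cW_1$. So the restriction of $\cT_{V_1}\otimes\dots\otimes\cT_{V_r}$ along $\delta$ is a finite direct sum of $nr$-fold products.

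(a) The subalgebra $\delta^{-1}(\fg)$ has finite codimension in $\cW_1$, so it contains some $\fa_w$ by Lemma~\ref{lem::codim}. Apply Theorem~\ref{thm::line} and Lemma~\ref{lem::closure}.

(b) As in~\cite[Proposition~3.2]{FKK}, restrict further along the homomorphism
$$\fa_z\to\delta^{-1}(\fg),\qquad z^{k+1}\partial\mapsto\tfrac1d\,z^{dk+1}\partial.$$
For $0\leq s<d$ put $\mu_s=(s+\lambda)/d-\lambda$. In $\cT_{\lambda,0}$ we have
$$\tfrac1d\,z^{dk+1}\partial\cdot z^{dj+s}=\bigl(j+\mu_s+(k+1)\lambda\bigr)z^{d(j+k)+s},$$
so $\cT_{\lambda,0}$ restricts to $\bigoplus_s\cT_{\lambda,\mu_s}$. We again obtain a finite direct sum of $nr$-fold products and conclude as in (a).
\end{proof}

\begin{remark}
For $n=1$ the bound cannot be lowered. Suppose that $\cT_{\lambda_1,0}\otimes\dots\otimes\cT_{\lambda_r,0}=U_p(\fg)\cdot S$ with $S$ finite. We may replace $\fg$ by $\cW_1$ and $S$ by the set of its homogeneous components. There are $O(k^p)$ monomials of length at most $p$ and degree at most $k$ in the fields $z^a\partial$, where $\deg z^a\partial=a-1$. The polynomials of degree at most $k$ in $r$ variables form a space of dimension $\binom{k+r}{r}$. Hence $p\geq r$.
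\end{remark}

\section{Applications}\label{sec::applications}

Both deductions in this section follow~\cite{FKK}.

\subsection{Gelfand's conjecture}

\begin{corollary}
If $\fg\subset\cW_n$ has finite codimension and $M$ is a $\fg$-submodule of $\cT_{V_1}\otimes\dots\otimes\cT_{V_r}$, $r\geq0$, then $\dim H_p(\fg;M)<\infty$ for all $p$.
\end{corollary}
\begin{proof}
The adjoint module $\cW_n$ is a module of tensor fields. By Theorem~\ref{thmA}, the module of chains $\Lambda^p\fg\otimes M\subset\cW_n^{\otimes p}\otimes M$ is Noetherian. Its subquotient $H_p(\fg;M)$ is therefore finitely generated. Since a Lie algebra acts trivially on its homology~\cite{Fuchs}, it is finite-dimensional.
\end{proof}

Take $M=\Bbbk$, and let $\fg$ consist of the fields with zero $d$-jet at the origin. The continuous cochain complex of the corresponding Lie algebra of formal vector fields is the graded dual of the chain complex of $\fg$. So its cohomology is finite-dimensional in each degree, as Gelfand conjectured.

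\subsection{Hilbert series}
Grade the tensor modules by polynomial degree. The denominator obtained below differs from the one in~\cite[Corollary~3.14]{FKK}, and does not depend on $\fg$.

\begin{corollary}
Let $\fg\subset\cW_n$ be a graded subalgebra of finite codimension, and let $M$ be a graded $\fg$-submodule of $\cT_{V_1}\otimes\dots\otimes\cT_{V_r}$. Then the Hilbert series of $M$ multiplied by $\prod_{k=1}^{nr}(1-t^k)$ is a polynomial.
\end{corollary}
\begin{proof}
In the proof of Theorem~\ref{thm::main}(a) we can now take $w$ to be a power of $z$. Consider the following property of a graded $\fa$-module: the Hilbert series of all its graded submodules lie in $\prod_{k=1}^r(1-t^k)^{-1}\,\bZ[t,t^{-1}]$. It passes to shifts, graded subquotients and extensions. So it suffices to prove it for $r$-fold products, and to apply the result with $nr$ in place of $r$.

All maps in Lemma~\ref{lem::strata} and \S\ref{sec::proof} are homogeneous. The same induction therefore reduces us to the Hilbert series of $M\cap h^c\cT=Q\cap h^c\cT$. This is a finitely generated graded module over $R$, whose generators have degrees $1,\dots,r$. By the Hilbert--Serre theorem~\cite[Theorem~11.1]{AM}, its Hilbert series has denominator $\prod_{k=1}^r(1-t^k)$.
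\end{proof}

\end{document}
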